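\documentclass[12pt,a4paper]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[a4paper,total={6in,8.5in}]{geometry}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\capacity}{Cap}
\DeclareMathOperator{\dist}{dist}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{defin}{Definition}

\title[Onto interpolation through harmonic functions]{Onto interpolation in the Dirichlet space through harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chalmoukis's theorem that a sequence with finite associated measure is onto interpolating for the Dirichlet space exactly when it is weakly separated and satisfies a condenser capacity condition. The proof takes maxima of harmonic functions and makes only errors of bounded size, which a finite measure absorbs. The method also gives the companion theorem for the Sobolev space $H_1(\DD)$. An example shows that the finiteness of the measure cannot be dropped.
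\end{abstract}

\maketitle

\section{Introduction}

An interpolation theorem describes the sets on which functions of a given class can be assigned values freely. The models are the theorems of Carleson \cite{Carleson} for $H^\infty$ and of Shapiro and Shields \cite{SS} for $H^2$. In $H^2$, if the range of the weighted restriction operator contains $\ell^2$, then it equals $\ell^2$. In the Dirichlet space this fails, and the weaker property, called onto interpolation, needs a description of its own.

\subsection{The Dirichlet space}

Write $dA=dx\,dy/\pi$ and $D(u)=\int_\DD|\nabla u|^2dA$. The Dirichlet space $\cD$ consists of the analytic functions on the unit disc $\DD$ with
\[ \|f\|_\cD^2=\|f\|_{H^2}^2+\int_\DD|f'|^2dA<\infty. \]
Evaluation at $z$ has squared norm $d(z)=|z|^{-2}\log\frac{1}{1-|z|^2}$, with $d(0)=1$. For a sequence $\cZ=\{z_i\}_{i\geq1}$ in $\DD$ put $d_i=d(z_i)$. The sequence is \emph{onto interpolating} if, whenever $\sum|w_i|^2/d_i<\infty$, some $f\in\cD$ satisfies $f(z_i)=w_i$ for all $i$. It has \emph{finite associated measure} if $\sum1/d_i<\infty$.

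Let $d_h$ be the hyperbolic distance, normalized by $d_h(0,r)=\log_2\frac{1+r}{1-r}$, and let $\Delta_r(z)$ be the hyperbolic disc with centre $z$ and radius $r$. The sequence is \emph{weakly separated} if, for some $\varepsilon>0$,
\begin{equation}\tag{WS}\label{WS}
d_h(z_i,z_j)\geq\varepsilon\,(d_h(0,z_i)+1),\qquad i\neq j.
\end{equation}
This is the form that the usual separation condition on reproducing kernels takes in $\cD$; see \cite{ARS,Ch}.

The subject began with Bishop \cite{Bishop} and Marshall and Sundberg \cite{MS}. Bishop showed that onto interpolation is equivalent to \emph{strong separation}: there are $f_i\in\cD$ with $f_i(z_j)=\delta_{ij}$ and $\|f_i\|_\cD^2\leq C/d_i$. Chalmoukis, Dayan and Hartz \cite{CDH} later extended this equivalence to all complete Pick spaces, using the solution of the Kadison--Singer problem. Arcozzi, Rochberg and Sawyer \cite{ARS} gave sufficient conditions in $\cD$ and a capacitary characterization for a tree model. For sequences with finite associated measure, the problem in $\cD$ was solved by Chalmoukis \cite{Ch}.

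\subsection{Main results}

Put $z^*=z/|z|$ and $0^*=1$. The box $S(z)$ is the part of $\DD$ lying beyond the geodesic through $z$ that is perpendicular to the radius ending at $z^*$. Let $I_z=\overline{S(z)}\cap\TT$, and for $0<\gamma<1$ let
\[ S^\gamma(z)=\big\{w\in S\big((1-(1-|z|)^\gamma)z^*\big):\ |w|\geq|z|\big\}. \]
The condenser capacity $\capacity_\DD(E,F)$ is the infimum of $D(v)$ over all \emph{admissible} $v$. These are the real functions, continuous on $\overline\DD$ and locally Lipschitz in $\DD$, that equal $1$ on $E$ and $0$ on $F$. If $F$ is a countable union of closed arcs, one takes the supremum of the capacities of the finite subunions. The \emph{capacitary condition} of \cite{Ch} asks for $K>0$ and $0<\gamma<1$ such that, for all $i$,
\begin{equation}\tag{CC}\label{CC}
\capacity_\DD\big(\Delta_1(z_i),F_i\big)\leq\frac{K}{d_i},\qquad\text{where } F_i=\bigcup_{j\neq i,\ z_j\in S^\gamma(z_i)}I_{z_j}.
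\end{equation}

Our purpose is to give a short proof of the following theorem.

\begin{theorem}[Chalmoukis \cite{Ch}]\label{A}
A sequence with finite associated measure is onto interpolating for $\cD$ if and only if it satisfies \eqref{WS} and \eqref{CC}.
\end{theorem}

The proof in \cite{Ch} establishes stability and comparison theorems for condensers, and combines two kinds of analytic building blocks, due to B{\o}e \cite{Boe} and to Bishop. It then proves a quantitative form of Bishop's theorem and uses it in an induction on finite subsets. The result of \cite{CDH} gives another way from strong separation to interpolation, but it does not lead from \eqref{CC} to strong separation.

We use none of these results, nor the Pick property. In place of strong separation we use a condition on real harmonic functions that involves only inequalities.

\begin{defin}
A sequence of distinct points with $|z_i|\to1$ is \emph{harmonically separated} if there is $M>0$ such that, for all large $i$, some real harmonic function $u_i$ on $\DD$ satisfies
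\begin{equation}\tag{HS}\label{HS}
D(u_i)\leq\frac{M}{d_i},\qquad u_i(z_i)\geq1,\qquad u_i(0)\leq0,\qquad u_i(z_j)\leq0\quad(j\neq i).
\end{equation}
\end{defin}

\begin{theorem}\label{B}
A sequence is harmonically separated if and only if it satisfies \eqref{WS} and \eqref{CC}.
\end{theorem}

To pass from \eqref{HS} to interpolation, we combine the $u_i$ by taking maxima rather than sums, so that they do not interact at the nodes. The result is neither harmonic nor analytic. Restoring harmonicity changes its values by a uniformly bounded amount. Passing to analytic functions also costs a bounded amount, because the reproducing kernel has bounded imaginary part. Errors of this kind are negligible on a tail of the sequence where $\sum1/d_i$ is small. The interpolating function is then obtained by duality, and not by an explicit construction as in \cite{Ch}.

Several ingredients have a history. The dual formulation of interpolation is that of \cite{SS}. In the study of universal interpolation, the use of harmonic functions and of the real part of the kernel goes back to \cite{MS}; see also \cite{Boe2}. The geometric step in Proposition~\ref{blocks} is a version of a lemma from \cite{MS}. Passing to a tail of small mass is a device used in \cite{ARS,Ch}. The behaviour of energy under maxima and truncations is the contraction principle of Beurling and Deny \cite{BD}, and the extremal problem in Proposition~\ref{necessity} is a finite version of the classical equilibrium problem. Beyond elementary function theory and Hilbert space theory, the proof of Theorem~\ref{A} quotes only Dirichlet's principle.

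\subsection{Non analytic interpolation and infinite measures}

Let $H_1(\DD)$ be the space of $L^2$ functions on $\DD$ with weak gradient in $L^2$. Following \cite{Ch}, call $\cZ$ \emph{onto interpolating for $H_1(\DD)$} if there is $r>0$ such that for every $\{a_i\}\in\ell^2$ some $u\in H_1(\DD)$ equals $a_i\sqrt{d_i}$ on $\Delta_r(z_i)$ for all $i$. The second characterization in \cite{Ch} also follows quickly from Theorem~\ref{B}.

\begin{theorem}[Chalmoukis \cite{Ch}]\label{C}
A sequence is onto interpolating for $H_1(\DD)$ if and only if it satisfies \eqref{WS} and \eqref{CC}.
\end{theorem}

The concluding remarks of \cite{Ch} ask whether Theorem~\ref{A} extends to infinite measures. It does not.

\begin{theorem}\label{E}
There is a sequence satisfying \eqref{WS} and \eqref{CC} that is not onto interpolating for $\cD$.
\end{theorem}

\subsection{Organization of the paper}

The two halves of Theorem~\ref{B} are proved in Sections~\ref{sec:cap} and~\ref{sec:blocks}, and the proof of Theorem~\ref{A} is completed in Section~\ref{sec:D}. Sections~\ref{sec:H} and~\ref{sec:neg} prove Theorems~\ref{C} and~\ref{E}, and are not needed for Theorem~\ref{A}.

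\subsection{Notation}

We write $x^+=\max(x,0)$ and $x^-=(-x)^+$. Harmonic measure on $\TT$ at the point $z$ is $\omega_z$. Constants may depend on the sequence but not on the indices. The term $o(1)$ refers to $i\to\infty$ and is uniform in $j$.

\section{Kernels and condensers}\label{sec:cap}

\subsection{Elementary estimates}

Let $\cD_0=\{f\in\cD:f(0)=0\}$, with the norm $\|f\|^2=\int_\DD|f'|^2dA$. Its reproducing kernel is
\[ k_z(w)=\log\frac{1}{1-w\bar z},\qquad\text{so that}\quad|\Im k_z(w)|\leq\frac\pi2. \]
Put $k_i=k_{z_i}$ and $\ell_i=\|k_i\|^2=\log\frac1{1-|z_i|^2}$. Then $\ell_i\leq d_i\leq\ell_i+1$. With $\rho=|z-w|/|1-z\bar w|$ we have
\[ \|k_z-k_w\|^2=\log\frac{|1-z\bar w|^2}{(1-|z|^2)(1-|w|^2)}=\log\frac1{1-\rho^2}, \]
and therefore
\begin{equation}\label{dist}
\|k_z-k_w\|^2\leq(\log2)\,d_h(z,w)\leq\|k_z-k_w\|^2+\log4.
\end{equation}
In particular, $d_i$ is comparable to $d_h(0,z_i)+1$.

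If $u$ is real harmonic and $D(u)<\infty$, then $u-u(0)=\Re f$ for some $f\in\cD_0$ with $\|f\|^2=D(u)$. The Cauchy--Schwarz inequality gives, for finitely many real $a_j$,
\begin{equation}\label{dual}
\Big|\sum a_j\big(u(z_j)-u(0)\big)\Big|\leq D(u)^{1/2}\Big\|\sum a_jk_j\Big\|.
\end{equation}
Together with \eqref{dist}, it also gives
\begin{equation}\label{osc}
|u(z)-u(w)|^2\leq D(u)\,d_h(z,w).
\end{equation}

\begin{lem}\label{poisson}
Let $v\in H_1(\DD)$ be real, and let $Pv$ be the Poisson integral of its boundary values.
\begin{enumerate}
\item[(a)] $D(Pv)\leq D(v)$.
\item[(b)] If $v$ is harmonic, then $\int_\TT|v-v(z)|^2d\omega_z\leq D(v)$ for all $z\in\DD$.
\item[(c)] If $v$ equals a constant $c$ on $\Delta_r(z)$, then $|Pv(z)-c|\leq C_rD(v)^{1/2}$, where $C_r$ depends only on $r$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is Dirichlet's principle. By conformal invariance we may take $z=0$ in (b) and (c). If $v-v(0)=\Re\sum_{n\geq1}b_nw^n$, then (b) reads $\frac12\sum|b_n|^2\leq\sum n|b_n|^2$. For (c), let $s$ be the Euclidean radius of $\Delta_r(0)$. For almost every $\theta$,
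\[ |v(e^{\mathrm i\theta})-c|\leq\frac1s\int_s^1|\nabla v(te^{\mathrm i\theta})|\,t\,dt. \]
Average in $\theta$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lem}\label{box}
For $z\in\DD$ we have $\omega_z(I_z)=1/2$ and
\[ \{w\in\DD:|w-z^*|<1-|z|\}\subseteq S(z)\subseteq\{w:|w-z|\leq2(1-|z|)\}. \]
\end{lem}

\begin{proof}
The case $z=0$ is clear, so by rotation let $z=r>0$. Then $S(r)$ is the image of the right half disc under $\phi(\xi)=(\xi+r)/(1+r\xi)$, and $\phi(0)=r$. This gives $\omega_r(I_r)=1/2$. It also gives the second inclusion, since $|\phi(\xi)-r|=|\xi|(1-r^2)/|1+r\xi|\leq1-r^2$ when $\Re\xi\geq0$. Finally, $S(r)$ is the part of $\DD$ inside the circle with diameter $[r,1/r]$, and $1/r\geq2-r$. This gives the first inclusion.
\end{proof}

\subsection{Harmonic separation and capacity}

\begin{prop}\label{necessity}
A harmonically separated sequence satisfies \eqref{WS}, and satisfies \eqref{CC} for every $0<\gamma<1$.
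\end{prop}

\begin{proof}
For each single $i$ we have $\inf_{j\neq i}d_h(z_i,z_j)>0$ and $\capacity_\DD(\Delta_1(z_i),\TT)<\infty$. It is therefore enough to treat large $i$. By \eqref{HS} and \eqref{osc}, $d_h(z_i,z_j)\geq d_i/M$ for $j\neq i$. This gives \eqref{WS}.

Let $J$ be a finite nonempty set of indices $j\neq i$ with $|z_j|\geq|z_i|$, and let $F=\bigcup_{j\in J}I_{z_j}$. Let
\[ g=\sum_{m\in J}t_mk_m-k_i,\qquad t_m\geq0,\quad\sum t_m=1, \]
be the element of least norm in the convex hull of $\{k_j-k_i:j\in J\}$, and put $\lambda=\|g\|$. By \eqref{HS} and \eqref{dual},
\[ 1\leq u_i(z_i)-\sum t_mu_i(z_m)\leq(M/d_i)^{1/2}\lambda. \]
So $\lambda^2\geq d_i/M$, and $\lambda\geq4$ for large $i$.

The function $V=\Re(g-g(z_i))$ is harmonic on a neighbourhood of $\overline\DD$, and $D(V)=\lambda^2$. By \eqref{osc}, $V\leq\lambda\leq\lambda^2/4$ on $\Delta_1(z_i)$. The minimality of $g$ gives
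\[ V(z_j)=\Re\inner{g}{k_j-k_i}\geq\lambda^2,\qquad j\in J. \]
If $j\in J$ and $\zeta\in I_{z_j}$, then $|\zeta-z_j|\leq2(1-|z_j|)\leq2(1-|z_i|)$ by Lemma~\ref{box}. Hence
\[ |1-\zeta\bar z_m|\leq3|1-z_j\bar z_m|\quad(m\in J),\qquad|1-z_j\bar z_i|\leq3|1-\zeta\bar z_i|. \]
It follows that $V(\zeta)\geq V(z_j)-2\log3\geq3\lambda^2/4$.

Thus $\frac32-2V/\lambda^2$, truncated at $0$ and $1$, is admissible for $(\Delta_1(z_i),F)$. Its energy is at most $4/\lambda^2\leq4M/d_i$. Taking the supremum over $J$ gives \eqref{CC}.
\end{proof}

\section{Harmonic building blocks}\label{sec:blocks}

The next proposition completes the proof of Theorem~\ref{B}. Each building block comes from a sum of two functions. The first is supplied by the condenser and separates $z_i$ from the points in $S^\gamma(z_i)$. The second is the real part of the kernel and separates $z_i$ from the remaining points.

\begin{prop}\label{blocks}
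A sequence satisfying \eqref{WS} and \eqref{CC} is harmonically separated.
\end{prop}

\begin{proof}
By \eqref{WS} the points are distinct and $|z_i|\to1$. Let $i$ be large.

For a finite union $F$ of the arcs making up $F_i$, choose $v$ admissible for $(\Delta_1(z_i),F)$ with $D(v)\leq2K/d_i$. By truncation we may assume $0\leq v\leq1$. Lemma~\ref{poisson} gives $D(Pv)\leq2K/d_i$ and $Pv(z_i)\geq1-C_1(2K/d_i)^{1/2}$. If $I_{z_j}\subseteq F$, then $Pv(z_j)\leq1-\omega_{z_j}(I_{z_j})=1/2$. Let $F$ increase to $F_i$ and pass to a locally uniformly convergent subsequence. We obtain a harmonic function $h_i$ with $0\leq h_i\leq1$ and
\[ D(h_i)\leq\frac{2K}{d_i},\qquad h_i(z_i)\geq1-o(1),\qquad h_i(z_j)\leq\frac12\quad\big(j\neq i,\ z_j\in S^\gamma(z_i)\big). \]
If $F_i$ is empty, we simply take $h_i=1$.

Next put $\chi_i=\Re k_i/\ell_i$. Then $\chi_i(0)=0$, $\chi_i(z_i)=1$ and $D(\chi_i)=1/\ell_i$. Since $|1-w\bar z_i|\geq(1-|z_i|^2)/2$, we also have $\chi_i\leq1+o(1)$ on $\DD$. Fix $\beta$ with $\max(\frac12,\gamma,1-\frac\varepsilon2)<\beta<1$. We claim that, for large $i$,
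\begin{equation}\label{near}
j\neq i\ \text{ and }\ \chi_i(z_j)>\beta\quad\Longrightarrow\quad z_j\in S^\gamma(z_i).
\end{equation}
Indeed, \eqref{WS} and \eqref{dist} give
\[ \ell_i+\ell_j-2\ell_i\chi_i(z_j)=\|k_i-k_j\|^2\geq\varepsilon\ell_i-\log4. \]
So $\ell_j\geq(2\beta+\varepsilon-1)\ell_i-\log4>\ell_i$, which means $|z_j|>|z_i|$. Moreover,
\[ |z_j-z_i^*|\leq|1-z_j\bar z_i|+1-|z_i|\leq2|1-z_j\bar z_i|<2(1-|z_i|^2)^\beta<(1-|z_i|)^\gamma. \]
Now \eqref{near} follows from the first inclusion in Lemma~\ref{box}.

Consider $h_i+\chi_i$. At $z_i$ it is at least $2-o(1)$. At the points $z_j$ covered by \eqref{near} it is at most $\frac32+o(1)$, which is less than $1+\beta$ for large $i$. At every other $z_j$ with $j\neq i$, and at the origin, it is at most $1+\beta$. Hence, for large $i$,
\[ u_i=\frac{2}{1-\beta}\,(h_i+\chi_i-1-\beta) \]
satisfies \eqref{HS} with a constant $M$ independent of $i$.
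\end{proof}

\section{Interpolation in \texorpdfstring{$\cD$}{D} when the measure is finite}\label{sec:D}

The following inequality is the main point of the proof. It does not require the measure to be finite.

\begin{prop}\label{lower}
Suppose that \eqref{HS} holds for all $i>N$. Then, for every finitely supported complex sequence $\{c_j\}_{j>N}$,
\begin{equation}\label{main}
\sum|c_j|^2d_j\leq4M\Big\|\sum c_jk_j\Big\|^2+45M\Big(\sum|c_j|\Big)^2.
\end{equation}
\end{prop}

\begin{proof}
First let $\{a_j\}_{j>N}$ be real and finitely supported. Put $A^2=\sum a_j^2d_j$ and $B^2=2MA^2$, and define
\[ U=\max_i\,a_i^+d_iu_i^+-\max_i\,a_i^-d_iu_i^+. \]
By \eqref{HS}, $U(0)=0$ and $U(z_j)=a_jd_ju_j(z_j)$ for $j>N$. Thus $\sum a_jU(z_j)\geq A^2$. Two maxima differ by at most the largest difference of their terms, so
\begin{equation}\label{lip}
|U(z)-U(w)|^2\leq2\sum a_i^2d_i^2\,|u_i(z)-u_i(w)|^2.
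\end{equation}

For $0<r<1$ put $U_r(z)=U(rz)$ and $H=PU_r$. The dilates $u_i(rz)$ are harmonic near $\overline\DD$ and have energy at most $M/d_i$. Hence \eqref{lip} and parts (a) and (b) of Lemma~\ref{poisson} give
\[ D(H)\leq D(U_r)\leq B^2,\qquad|H(z)-U_r(z)|^2\leq\int_\TT|U_r-U_r(z)|^2d\omega_z\leq B^2 \]
for every $z\in\DD$. Using $U_r(0)=0$ and then \eqref{dual}, we get
\begin{align*}
\sum a_jU(rz_j)&\leq\sum a_j\big(H(z_j)-H(0)\big)+2B\sum|a_j|\\
&\leq B\Big(\Big\|\sum a_jk_j\Big\|+2\sum|a_j|\Big).
\end{align*}
As $r\to1$, the left side tends to a limit that is at least $A^2$. Since $B=\sqrt{2M}\,A$, it follows that
\begin{equation}\label{real}
\sum a_j^2d_j\leq4M\Big\|\sum a_jk_j\Big\|^2+16M\Big(\sum|a_j|\Big)^2.
\end{equation}

For complex $c_j$, put $X=\sum(\Re c_j)k_j$ and $Y=\sum(\Im c_j)k_j$. Since $|\Im\inner{k_i}{k_j}|\leq\pi/2$,
\[ \|X\|^2+\|Y\|^2=\Big\|\sum c_jk_j\Big\|^2-2\Im\inner XY\leq\Big\|\sum c_jk_j\Big\|^2+\pi\Big(\sum|c_j|\Big)^2. \]
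Add the inequalities \eqref{real} for $\Re c_j$ and for $\Im c_j$. As $4\pi+32<45$, this gives \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The measure is finite, so $|z_i|\to1$.

Suppose that $\cZ$ is onto interpolating. Then its points are distinct. The space of $f\in\cD$ with $\sum|f(z_j)|^2/d_j<\infty$ is complete in the graph norm, and restriction to $\cZ$ maps it onto the space of data. The open mapping theorem gives $f_i$ with $f_i(z_j)=\delta_{ij}$ and $\|f_i\|_\cD^2\leq C/d_i$. In particular $f_i(0)\to0$, so $u_i=2\Re f_i-1$ satisfies \eqref{HS} for large $i$. Proposition~\ref{necessity} yields \eqref{WS} and \eqref{CC}.

Conversely, assume \eqref{WS} and \eqref{CC}. By Proposition~\ref{blocks}, we can choose $M$ and then $N$ so that \eqref{HS} holds for $i>N$ and $45M\sum_{j>N}1/d_j\leq1/2$. Since
\[ \Big(\sum|c_j|\Big)^2\leq\Big(\sum_{j>N}\frac1{d_j}\Big)\sum|c_j|^2d_j, \]
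the last term of \eqref{main} is at most half of the left side. Therefore
\begin{equation}\label{riesz}
\sum|c_j|^2d_j\leq8M\Big\|\sum c_jk_j\Big\|^2
\end{equation}
for all finitely supported $\{c_j\}_{j>N}$.

Now let $\sum|w_j|^2/d_j<\infty$. Put $p(z)=\prod_{j\leq N}(z-z_j)$, and let $q$ be a polynomial with $q(z_j)=w_j$ for $j\leq N$. For $j>N$ put $b_j=(w_j-q(z_j))/p(z_j)$. We have $\sum_{j>N}|b_j|^2/d_j<\infty$, because $q$ is bounded on $\DD$, $\inf_{j>N}|p(z_j)|>0$, and the measure is finite. By \eqref{riesz}, the functional $\sum c_jk_j\mapsto\sum c_j\overline{b_j}$ is well defined and bounded on the span of $\{k_j\}_{j>N}$. It is therefore represented by some $g\in\cD_0$, and $g(z_j)=b_j$ for $j>N$. The function $f=q+pg$ belongs to $\cD$ and satisfies $f(z_j)=w_j$ for all $j$.
\end{proof}

\section{Interpolation in \texorpdfstring{$H_1(\DD)$}{H1(D)}}\label{sec:H}

In the Sobolev space the maxima can serve directly as interpolating functions, so there is no error to absorb.

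\begin{proof}[Proof of Theorem~\ref{C}]
Assume \eqref{WS} and \eqref{CC}. Choose $N$ so that, for $i>N$, \eqref{HS} holds and $M/d_i\leq1/9$. By \eqref{osc}, the function $v_i=\min\big(1,(3u_i-1)^+\big)$ equals $\delta_{ij}$ on $\Delta_1(z_j)$ and vanishes on $\Delta_1(0)$. Also $D(v_i)\leq9M/d_i$. It is enough to interpolate real data $\{a_i\}\in\ell^2$. The functions
\[ U_n=\max_{N<i\leq n}a_i^+\sqrt{d_i}\,v_i-\max_{N<i\leq n}a_i^-\sqrt{d_i}\,v_i \]
vanish on $\Delta_1(0)$ and satisfy $D(U_n)\leq18M\sum a_i^2$, as in \eqref{lip}. By Poincar\'e's inequality they are bounded in $H_1(\DD)$. A weak limit point equals $a_j\sqrt{d_j}$ on $\Delta_1(z_j)$ for $j>N$, and vanishes on $\Delta_1(z_j)$ for $j\leq N$. By \eqref{WS} we can fix $r\leq1$ so that the discs $\Delta_{2r}(z_j)$ are disjoint. Adding $N$ smooth bump functions then gives the required values on $\Delta_r(z_j)$ for $j\leq N$ as well.

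Conversely, let $\cZ$ be onto interpolating for $H_1(\DD)$ with radius $r$. The discs $\Delta_r(z_j)$ must be disjoint, so the points are distinct and $|z_j|\to1$. As before, the open mapping theorem gives real $v_i\in H_1(\DD)$ with $v_i=\delta_{ij}$ on $\Delta_r(z_j)$ and $D(v_i)\leq C/d_i$. By Lemma~\ref{poisson}, $h_i=Pv_i$ satisfies $D(h_i)\leq C/d_i$ and $h_i(z_j)=\delta_{ij}+o(1)$. Comparing with $h_i(z_1)$ by \eqref{osc}, we also get $h_i(0)=o(1)$. Hence $u_i=2h_i-\frac12$ satisfies \eqref{HS} for large $i$, and Proposition~\ref{necessity} applies.
\end{proof}

\section{The finiteness hypothesis}\label{sec:neg}

We use the following case of a theorem of Nagel, Rudin and Shapiro \cite{NRS}. If $f\in\cD$, then for almost every $\zeta\in\TT$, $f(z)$ tends to its radial limit as $z\to\zeta$ within the region $|z-\zeta|\leq4(1-|z|)^{1/4}$. The use of tangential limits to rule out zero sets also comes from \cite{NRS}.

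\begin{proof}[Proof of Theorem~\ref{E}]
Let $n_1=100$ and $n_{m+1}=n_m^3$, and let $R_m$ be the set of $n_m$-th roots of unity. Distinct elements of $R_m$ are at least $4/n_m$ apart. Let $\cZ$ consist of the points $(1-n_m^{-4})\xi$, said to have level $m$, where $m\geq1$, $\xi\in R_m$, and $\dist(\xi,R_s)>4n_s^{-2}$ for all $s<m$.

Let $z\in\cZ$ have level $s$. By Lemma~\ref{box}, every $w\in S^{1/2}(z)$ satisfies $|w^*-z^*|\leq4n_s^{-2}$. No other point of $\cZ$ of level at least $s$ does so. Thus, for $\gamma=1/2$, all the sets $F_i$ are empty and \eqref{CC} holds.

Let $z,w\in\cZ$ be distinct, of levels $s\leq m$. Then $|1-z\bar w|\geq1/n_m$ if $s=m$, and $|1-z\bar w|\geq n_s^{-4}$ if $s<m$. In both cases
\[ \frac{|1-z\bar w|^2}{(1-|z|^2)(1-|w|^2)}\geq\frac{n_m^{8/3}}4\geq n_m. \]
So $d_h(z,w)\geq\log n_m$ by \eqref{dist}. Both points lie within hyperbolic distance $\log_2(2n_m^4)$ of the origin, and \eqref{WS} follows.

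Let $E$ be the set of $\zeta\in\TT$ with $\dist(\zeta,R_s)>5n_s^{-2}$ for all $s$. Its complement has length at most $5\pi\sum1/n_s<2\pi$, so $E$ has positive measure. Given $\zeta\in E$ and $m\geq1$, choose $\xi\in R_m$ with $|\xi-\zeta|\leq\pi/n_m$. Since $\pi/n_m<n_s^{-2}$ for $s<m$, the point $z=(1-n_m^{-4})\xi$ belongs to $\cZ$. It satisfies $|z-\zeta|\leq4/n_m=4(1-|z|)^{1/4}$.

Consequently, any $f\in\cD$ that vanishes at all but one point of $\cZ$ has radial limit $0$ almost everywhere on $E$. As $\cD\subseteq H^2$, it vanishes identically. Hence the data $(1,0,0,\dots)$ cannot be interpolated.
\end{proof}

\subsection*{Concluding remarks}

By Theorem~\ref{C}, the sequence just constructed is onto interpolating for $H_1(\DD)$. So the analytic and Sobolev problems, which agree for finite measures, differ in general. On the other hand, some onto interpolating sequences for $\cD$ do have infinite measure \cite{ARS}. A geometric description of all of them would need a condition beyond \eqref{WS} and \eqref{CC}, and we do not know what it should be.

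\begin{thebibliography}{99}

\bibitem{ARS}
N.~Arcozzi, R.~Rochberg and E.~Sawyer,
\emph{Onto interpolating sequences for the Dirichlet space},
arXiv:1605.02730.

\bibitem{BD}
A.~Beurling and J.~Deny,
\emph{Dirichlet spaces},
Proc. Nat. Acad. Sci. U.S.A. \textbf{45} (1959), 208--215.

\bibitem{Bishop}
C.~J. Bishop,
\emph{Interpolating sequences for the Dirichlet space and its multipliers},
preprint, 1994.

\bibitem{Boe}
B.~B{\o}e,
\emph{Interpolating sequences for Besov spaces},
J. Funct. Anal. \textbf{192} (2002), 319--341.

\bibitem{Boe2}
B.~B{\o}e,
\emph{An interpolation theorem for Hilbert spaces with Nevanlinna--Pick kernel},
Proc. Amer. Math. Soc. \textbf{133} (2005), 2077--2081.

\bibitem{Carleson}
L.~Carleson,
\emph{An interpolation problem for bounded analytic functions},
Amer. J. Math. \textbf{80} (1958), 921--930.

\bibitem{Ch}
N.~Chalmoukis,
\emph{Onto interpolation for the Dirichlet space and for $H_1(\DD)$},
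Adv. Math. \textbf{381} (2021); arXiv:1807.08193.

\bibitem{CDH}
N.~Chalmoukis, A.~Dayan and M.~Hartz,
\emph{Simply interpolating sequences in complete Pick spaces},
arXiv:2306.13602.

\bibitem{MS}
D.~E. Marshall and C.~Sundberg,
\emph{Interpolating sequences for the multipliers of the Dirichlet space},
preprint, 1994.

\bibitem{NRS}
A.~Nagel, W.~Rudin and J.~H. Shapiro,
\emph{Tangential boundary behavior of functions in Dirichlet-type spaces},
Ann. of Math. \textbf{116} (1982), 331--360.

\bibitem{SS}
H.~S. Shapiro and A.~L. Shields,
\emph{On some interpolation problems for analytic functions},
Amer. J. Math. \textbf{83} (1961), 513--532.

\end{thebibliography}

\end{document}
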